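\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\title{The dimension of the boundary of super-Brownian motion:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Using three explicit barriers and a zero--one law, we give a short proof of the theorem of Mytnik and Perkins that the boundary of super-Brownian motion in $\R$, $\R^2$ and $\R^3$ almost surely has Hausdorff dimension $0$, $4-2\sqrt2$ and $(9-\sqrt{17})/2$, respectively.

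\section{Introduction}\label{intro}

Let $X$ be a super-Brownian motion in $\R^d$, $d\le3$, with branching rate one, started from the finite measure $X_0$ under $\Pe_{X_0}$. Its total occupation measure $I=\int_0^\infty X_t\,dt$ has a density $L^x$, the local time, which is continuous away from the closed support $\Supp(X_0)$. The range and the boundary of $X$ are
\[\cR=\Supp(I)\qquad\text{and}\qquad F=\partial\{x:L^x>0\}.\]
Away from $\Supp(X_0)$, the range is the closure of $\{L>0\}$, and so $\partial\cR\subset F$ there. Put $\lambda_d=2(4-d)$, let $p$ be the positive root of
\begin{equation}\label{pdef}
p(p+2-d)=2\lambda_d,
\end{equation}
and set
\[\beta=p-2,\qquad d_f=d-\beta=d+2-p.\]
For $d=1,2,3$ the values of $p$ are $3$, $2\sqrt2$ and $(1+\sqrt{17})/2$. We write $\dim$ for Hausdorff dimension. Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{main}
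$\Pe_{\delta_0}$-almost surely,
\[\dim(F)=\dim(\partial\cR)=d_f=\begin{cases}0&\text{if }d=1,\\ 4-2\sqrt2&\text{if }d=2,\\ (9-\sqrt{17})/2&\text{if }d=3.\end{cases}\]
\end{theorem}

The proof also covers the canonical measure $\N_0$ and general initial conditions. Let $\conv(X_0)$ denote the closed convex hull of $\Supp(X_0)$.

\begin{theorem}\label{canon}
$\N_0$-a.e., $\dim(F)=\dim(\partial\cR)=d_f$.
\end{theorem}

\begin{theorem}\label{general}
The following hold $\Pe_{X_0}$-almost surely.\\
(a) $\dim(F\setminus\Supp(X_0))\le d_f$.\\
(b) If $\cR\not\subset\conv(X_0)$, then $\dim(\partial\cR\setminus\conv(X_0))=\dim(F\setminus\conv(X_0))=d_f$.
\end{theorem}

These statements are known. For $F$ they are Theorems 1.1, 1.2 and 1.4 of Mytnik and Perkins \cite{MP}. For $\partial\cR$ they are due to Hong, Mytnik and Perkins \cite{HMP}, who also prove a local version that is not considered here. Hong \cite{Hong} later constructed a boundary local time on $\partial\cR$ and derived the lower bound from it by the energy method; his construction refines the second moment estimates of \cite{MP,HMP}. The exponent $p$ goes back to the work of Abraham and Werner \cite{AW} on the probability of avoiding a point.

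In \cite{MP} the upper bound uses asymptotics of KPP travelling waves, Yor's Girsanov formula for Bessel processes and a quantitative modulus of continuity for $L$. The lower bound with positive probability uses a Tauberian theorem for the left tail of $L^x$, a long second moment calculation and the potential theory of an auxiliary L\'evy process. The passage to probability one uses stopping times for a continuous state branching process and a Palm formula. The later papers \cite{HMP,Hong} take the upper bound from \cite{MP} and develop its methods for the lower bound. None of these tools is needed below, and no result of these three papers is used. Our input consists of the continuity of $L$ and the basic properties of the Brownian snake listed in Section~\ref{prel}.

Here is the idea. The $\N_z$-measure of hitting a compact set solves $\Delta u=u^2$ off that set, and for the set $\{0\}$ it equals $V(z)=\lambda_d|z|^{-2}$. Equation \eqref{pdef} says that $|z|^{-p}$ solves the equation linearized at $V$:
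\begin{equation}\label{lin}
\Delta|z|^{-p}=2V(z)|z|^{-p},\qquad z\ne0.
\end{equation}
Instead of small values of local times or exit measures, we study the events
\begin{equation}\label{Adef}
A_r(y)=\{0<\dist(y,\cR)\le r\}.
\end{equation}
On $A_r(y)$, the point $y$ is within distance $r$ of $\partial\cR$. Now $\N_z(A_r(y))$ is a difference of two hitting measures, and $\N_z(A_r(y_1)\cap A_r(y_2))$ is an alternating sum of four. Both can therefore be estimated by the maximum principle, and the barriers turn out to be elementary functions. The one-point barriers also give the upper bound for the larger set $F$, because a single excursion suffices to make $L$ positive on a whole ball. Finally, the event that $\partial\cR$ has dimension at least $d_f$ arbitrarily close to the rightmost point of $\cR$ is scale invariant, and we deduce that it is independent of itself.

Several ideas are borrowed. The logarithmic change of variables in Lemma~\ref{barrier} appears in Section 3 of \cite{MP}, where it is attributed to Taliaferro, and the upper inequality of that lemma is essentially in Section 4.1 of \cite{HMP}. Inequality \eqref{wineq} is a finite difference analogue of the formula for a mixed derivative in Section 9 of \cite{MP}, and we follow that section in bounding the potential below by a one-point solution. Exploring the snake through half-spaces, isolating one excursion, and recovering the snake from its part before the last level are ideas from Section 7 of \cite{MP}; see \cite{HP} for a related analysis at the edge of the support of $X_t$. The measures in Section~\ref{pos} are one-sided versions of those in Conjecture 2 of \cite{Hong}.

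Section~\ref{prel} contains the quoted facts and the one-point estimate. The upper bound is proved in Section~\ref{upper}. The lower bound is obtained with positive measure in Section~\ref{pos} and almost everywhere in Section~\ref{lower}. Section~\ref{rest} deduces the three theorems, and Section~\ref{twoproof} proves the two-point estimate used in Section~\ref{pos}.

\paragraph{Convention on Constants.} The letters $c$ and $C$, with or without subscripts, stand for positive finite constants that depend only on $d$ unless a parameter is shown. The open ball is $B(y,r)$ and its closure is $\overline B(y,r)$.

\section{Preliminaries}\label{prel}

We use the Brownian snake of \cite[Chapter IV]{LG99}. Under its excursion measure $\N_z$, $(W_s)_{s\ge0}$ is a continuous process of finite paths started at $z$. The path $W_s$ has lifetime $\zeta_s$ and endpoint $\hat W_s$. The lifetime is positive exactly on an interval $(0,\sigma)$, and
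\begin{equation}\label{snake}
W_s(t)=W_{s'}(t)\quad\text{for }s\le s'\text{ and }t\le\min_{[s,s']}\zeta.
\end{equation}
To obtain branching rate one, we multiply the excursion measures of \cite{LG99} by $4$ and divide its occupation and exit measures by $4$. Thus $I(W)=\frac14\int_0^\sigma\delta_{\hat W_s}ds$, whose support is the compact set $\cR=\cR(W)=\{\hat W_s:0\le s\le\sigma\}$. For a non-empty compact $K$ let $M(K)=\max\{x_1:x\in K\}$, and write $M=M(W)=M(\cR(W))$.

We quote five standard facts.

\begin{itemize}
\item[(P1)] {\it Clusters and scaling} (\cite[Chapter IV]{LG99}). Under $\Pe_{X_0}$ we may take $I=\sum_jI(W^{(j)})$, where the clusters $W^{(j)}$ form a Poisson process with intensity $\int X_0(dz)\N_z$. The family $(\N_z)$ is covariant under isometries. Dilating space by $h$, lifetimes by $h^2$ and the parameter $s$ by $h^4$ carries $\N_z$ to $h^2\N_{hz}$.

\item[(P2)] {\it Local time} (\cite[Theorems 2 and 3]{Sug}). $\Pe_{X_0}$-a.s., $I$ has a density $L$ which is continuous on $\Supp(X_0)^c$.

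\item[(P3)] {\it Hitting} (\cite[Section VI.1]{LG99}). For compact $K$, the function $u_K(z)=\N_z(\cR\cap K\ne\emptyset)$ is $C^2$ on $K^c$ and satisfies $\Delta u_K=u_K^2$ there. Moreover $u_{\{y\}}(z)=V(z-y)$.

\item[(P4)] {\it The maximum} (\cite[Lemma 2.1 and Proposition 2.5]{LGW}, applied to the first coordinate). For $m>0$, $\N_0(M>m)=6m^{-2}$. Also, $\N_0$-a.e., $M$ is positive and there is exactly one time $s_*\in[0,\sigma]$ at which the first coordinate of $\hat W$ equals $M$.

\item[(P5)] {\it Exit measures.} Let $G$ be an open half-space or $\{|x|>1\}$, and let $z\in G$. Write $\tau(w)\le\infty$ for the exit time of a path $w$ from $G$. Let $\cE_G$ be the $\sigma$-field generated by the null sets and $(W_{\eta_s})_{s\ge0}$, where
\begin{equation}\label{eta}
\eta_s=\inf\Bigl\{t:\int_0^t1(\zeta_u\le\tau(W_u))\,du>s\Bigr\}.
\end{equation}
On each component of $\{s:\tau(W_s)<\zeta_s\}$, the parts of the paths after time $\tau$ form a snake trajectory $W^i$ started on $\partial G$, called an excursion outside $G$. The exit measure $X_G$ is a finite $\cE_G$-measurable measure on $\partial G$. Under $\N_z$ and given $\cE_G$, the $W^i$ form a Poisson process with intensity $\int X_G(dy)\N_y$ (the special Markov property, \cite[Proposition 2.3 and Corollary 2.8]{LG95}). For $b>0$, the function $v(z)=\N_z(1-e^{-bX_G(1)})$ solves $\Delta v=v^2$ in $G$ and tends to $b$ at $\partial G$ (\cite[Theorem V.6]{LG99}).
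\end{itemize}

Applying (P4) in the $2d$ coordinate directions gives
\begin{equation}\label{far}
\N_z(\cR\not\subset B(z,\veps))\le C\veps^{-2}.
\end{equation}
Hence $u_K$ tends to $0$ at infinity, and only finitely many clusters travel a given distance. Under $\Pe_{\delta_z}$ there is a positive probability that exactly one cluster leaves $B(z,\veps)$. Given this, that cluster has law $\N_z(\,\cdot\mid\cR\not\subset B(z,\veps))$ and its occupation measure equals $I$ outside the ball. So (P2) shows that $\N_z$-a.e., $I(W)$ has a continuous density $L=L(W)$ on $\R^d\setminus\{z\}$. This defines $F=F(W)$, up to the point $z$, which does not affect dimensions.

We use the maximum principle in its simplest form.

\begin{lemma}\label{maxp}
Let $D$ be open and let $w$ be continuous on $\overline D$ and $C^2$ in $D$. Assume that $w\le0$ on $\partial D$, that $w\to0$ at infinity, and that $\Delta w\ge fw$ in $D$ for some function $f>0$. Then $w\le0$ in $D$.
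\end{lemma}
\begin{proof}
Otherwise $w$ has a positive maximum in $D$, at which $\Delta w\le0<fw$.
\end{proof}

\begin{lemma}\label{barrier}
Let $u\ge0$ be continuous on $\{|z|\ge1\}$, solve $\Delta u=u^2$ on $\{|z|>1\}$ and tend to $0$ at infinity. If $u=\gamma\lambda_d$ on the unit sphere for a constant $\gamma>0$, then
\[(1-\gamma^{-1})\lambda_d|z|^{-p}\le u(z)-V(z)\le(\gamma-1)\lambda_d|z|^{-p},\qquad|z|\ge1.\]
\end{lemma}
\begin{proof}
Let $k=\gamma^{-1}-1>-1$ and
\[\overline v(z)=V(z)\bigl(1+(\gamma-1)|z|^{-\beta}\bigr),\qquad \underline v(z)=\frac{V(z)}{1+k|z|^{-\beta}}.\]
Both functions are positive on $\{|z|\ge1\}$, agree with $u$ on the unit sphere, and tend to $0$ at infinity. By \eqref{lin},
\[\Delta\overline v=V^2+2V(\overline v-V)\le\overline v^{\,2}.\]
Next write $\underline v=Vq(t)$, where $t=\log|z|$ and $q(t)=(1+ke^{-\beta t})^{-1}$. Then $q'=\beta q(1-q)$ and $q''=\beta^2q(1-q)(1-2q)$. Since \eqref{pdef} is equivalent to $\lambda_d=\beta^2+(6-d)\beta$, the radial form of the Laplacian gives
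\[\Delta\underline v-\underline v^2=\frac{\lambda_d}{|z|^4}\bigl[q''-(6-d)q'+\lambda_dq(1-q)\bigr]=\frac{2\lambda_d\beta^2}{|z|^4}\,q(1-q)^2\ge0.\]
Apply Lemma~\ref{maxp} to $u-\overline v$ with $f=u+\overline v$, and to $\underline v-u$ with $f=u+\underline v$. This yields $\underline v\le u\le\overline v$. Finally, $\underline v\ge V(1-k|z|^{-\beta})$.
\end{proof}

Recall the events $A_r(y)$ from \eqref{Adef}.

\begin{corollary}\label{one}
If $r>0$ and $|z-y|\ge2r$, then
\[c_{\ref{one}}\,r^\beta|z-y|^{-p}\le\N_z(A_r(y))\le C_{\ref{one}}\,r^\beta|z-y|^{-p}.\]
\end{corollary}
\begin{proof}
By translation and scaling, take $y=0$ and $r=1/2$. With $K=\overline B(0,1/2)$ we have $\N_z(A_{1/2}(0))=u_K(z)-V(z)$. On the unit sphere $u_K$ is constant and $u_K(z)\ge u_{\{z/2\}}(z)=4\lambda_d$. So Lemma~\ref{barrier} applies to $u_K$ with some $\gamma\ge4$.
\end{proof}

\section{The Upper Bound on the Dimension}\label{upper}

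\begin{theorem}\label{ub}
$\N_0$-a.e., for every $\veps>0$ the set $F\cap\{|x|\ge\veps\}$ has finite $d_f$-dimensional Hausdorff measure. In particular $\dim(F)\le d_f$.
\end{theorem}

This follows from a hitting estimate for $F$.

\begin{proposition}\label{hitF}
There are constants $a\in(0,1/2)$ and $C$ such that
\[\N_0(F\cap B(y,r)\ne\emptyset)\le Cr^\beta|y|^{-p}\qquad\text{for }0<r<a|y|.\]
\end{proposition}
\begin{proof}
Under $\N_0$, $L$ is continuous and not identically zero on $\R^d\setminus\{0\}$. It is therefore positive on one of the countably many balls $\overline B(x,a|x|)$ with $x\in\mathbb Q^d\setminus\{0\}$ and $a\in\mathbb Q\cap(0,1/2)$. Fix $x$ and $a$ for which this event has positive measure, and put
\[\Lambda=\{L>0\text{ on }\overline B(0,a)\}.\]
By (P1), $\N_z(\Lambda)$ takes one value $b>0$ on the unit sphere, and $b\le\lambda_d$ by (P3).

Let $z\in G=\{|x|>1\}$ and $K=\overline B(0,1/2)$. Each excursion $W^i$ outside $G$ has $I(W^i)\le I(W)$, so $L(W^i)\le L(W)$ on $B(0,1)$. Hence $\Lambda$ holds for $W$ as soon as it holds for one $W^i$. By (P5),
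\[v(z):=\N_z\bigl(1-e^{-bX_G(1)}\bigr)\le\N_z(\Lambda)\le u_K(z),\]
where the second inequality holds because $\Lambda\subset\{\cR\cap K\ne\emptyset\}$. In particular $v\to0$ at infinity, and Lemma~\ref{barrier} applies to both $v$ and $u_K$.

If $F$ meets $B(0,a)$, then $\cR$ meets $K$ and $\Lambda$ fails. Therefore
\[\N_z(F\cap B(0,a)\ne\emptyset)\le u_K(z)-\N_z(\Lambda)\le(u_K-V)(z)+(V-v)(z)\le C|z|^{-p}.\]
A dilation by $r/a$ and a translation complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ub}]
Cover $\{\veps\le|x|\le1/\veps\}$ by at most $C(\veps)n^d$ balls of radius $1/n$ centred in this set, and let $J_n$ be the number of these balls that meet $F$. Proposition~\ref{hitF} gives $\N_0(J_n)\le C'(\veps)n^{d_f}$ for large $n$. By Fatou's lemma, $\liminf_nn^{-d_f}J_n<\infty$ a.e. Take $\veps=1/2,1/3,\dots$ and recall that $F$ is bounded.
\end{proof}

\section{A Two-point Estimate and Preliminaries for the Lower Bound}\label{pos}

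The next estimate is proved in Section~\ref{twoproof}, using only Section~\ref{prel}.

\begin{proposition}\label{two}
If $r>0$, $y_1\ne y_2$ and $|y_1|,|y_2|\ge2r$, then
\[\N_0\bigl(A_r(y_1)\cap A_r(y_2)\bigr)\le Cr^{2\beta}|y_1-y_2|^{-\beta}\bigl(|y_1|^{-p}+|y_2|^{-p}\bigr).\]
\end{proposition}

From now on $Q$ denotes the probability $\N_0(\,\cdot\mid M>1)$ and also its expectation. For a measure $\mu$ put $\langle\mu\rangle_s=\iint|y-y'|^{-s}\mu(dy)\mu(dy')$. By Frostman's energy method (\cite[Theorem 4.27]{MoP}), a compact set carrying a non-zero finite measure with $\langle\mu\rangle_s<\infty$ has dimension at least $s$.

\begin{proposition}\label{positive}
If $d=2$ or $3$, then $\N_0\bigl(\dim(\partial\cR\cap\{x_1>1\})\ge d_f\bigr)>0$.
\end{proposition}
\begin{proof}
Let $B$ be the closed unit ball centred at $(3,0,\dots,0)$, and for $n\ge2$ define
\[\mu_n(dy)=n^\beta\,1\bigl(y\in B,\ 0<\dist(y,\cR)\le1/n\bigr)\,dy.\]
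This measure vanishes unless $M>1$. Corollary~\ref{one} and Proposition~\ref{two} show that for $0\le s<d_f=d-\beta$,
\[Q(\mu_n(1))\ge c_1,\qquad Q(\langle\mu_n\rangle_s)\le C\int_B\int_B|y-y'|^{-s-\beta}dy\,dy'=:C(s)<\infty.\]
As $\langle\mu_n\rangle_0=\mu_n(1)^2$, the Paley--Zygmund inequality gives $Q(\mu_n(1)\ge c_1/2)\ge2c_2$, where $c_2=c_1^2/(8C(0))$. Fix $s\in(0,d_f)$. By Markov's inequality, the event
\[\{\mu_n(1)\ge c_1/2,\ \langle\mu_n\rangle_s\le C(s)/c_2\}\]
has probability at least $c_2$. So with probability at least $c_2$ it occurs for infinitely many $n$.

Along such $n$ the masses are bounded, since $\mu_n(1)^2\le2^s\langle\mu_n\rangle_s$. A subsequence therefore converges weakly to a non-zero measure $\mu$ on $B$, and $\langle\mu\rangle_s<\infty$ by lower semicontinuity. Each $\mu_n$ lives within distance $1/n$ of $\partial\cR$, so $\mu$ is carried by $\partial\cR\cap B$. Thus $Q(\dim(\partial\cR\cap B)\ge s)\ge c_2$. Since $c_2$ does not depend on $s$, we may let $s\uparrow d_f$.
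\end{proof}

\section{The Lower Bound on the Dimension}\label{lower}

\begin{theorem}\label{lb}
$\N_0$-a.e., $\dim(\partial\cR\cap\{x_1>M-\veps\})\ge d_f$ for every $\veps>0$.
\end{theorem}

For $d=1$ the set contains the point $M$ and there is nothing to prove, so assume $d=2$ or $3$. Let $\Gamma_\veps$ be the class of non-empty compact sets $K$ such that
\[\dim(\partial K\cap\{x_1>M(K)-\veps\})\ge d_f.\]
As $\veps\downarrow0$ these classes decrease to a class $\Gamma$, which is invariant under translations and dilations. If two compact sets have the same non-empty intersection with a half-space $\{x_1>a\}$, then their boundaries agree in it, so either both sets belong to $\Gamma$ or neither does.

We give the compact sets the $\sigma$-field generated by $\{K:K\cap O\ne\emptyset\}$, $O$ open. The above classes are measurable. Indeed, $\partial K$ meets an open ball if and only if $K$ meets the ball and misses one of its rational points, and the dimension of the compact set $\partial K\cap\{x_1\ge a\}$, $a\in\mathbb Q$, is determined by its finite covers by rational balls.

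Put $\theta=Q(\cR\in\Gamma)$. By scaling and (P4),
\begin{equation}\label{product}
\N_0(M>m,\ \cR\in\Gamma)=\theta\,\N_0(M>m)=6\theta m^{-2}\qquad\text{for all }m>0.
\end{equation}
As $M>0$ a.e., Theorem~\ref{lb} says that $\theta=1$. It therefore follows from the next two lemmas.

For $a>0$ we apply (P5) to $H_a=\{x_1<a\}$. Write $\cE_a=\cE_{H_a}$ and $Y_a=X_{H_a}(1)$, and let $W^i$ be the excursions outside $H_a$. By their definition,
\begin{equation}\label{union}
\cR\cap\{x_1>a\}=\bigcup_i\cR(W^i)\cap\{x_1>a\}.
\end{equation}

\begin{lemma}\label{zeroone}
$\theta\in\{0,1\}$.
\end{lemma}
\begin{proof}
By (P5) and \eqref{product}, given $\cE_a$, the heights $M(W^i)-a$ form a Poisson process on $(0,\infty)$ with intensity $12Y_am^{-3}dm$, and the indicators $1(\cR(W^i)\in\Gamma)$ are independent Bernoulli$(\theta)$ marks on it. So $\{M>a\}=\{Y_a>0\}$ a.e. On this event one excursion is strictly higher than the supremum of the others, and by \eqref{union} its mark equals $1(\cR\in\Gamma)$. Consequently
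\begin{equation}\label{indep}
Q\bigl(\{\cR\in\Gamma\}\cap E\cap\{M>a\}\bigr)=\theta\,Q\bigl(E\cap\{M>a\}\bigr)\qquad\text{for }a\ge1,\ E\in\cE_a.
\end{equation}

For an open set $O$, let $E(O,a)$ be the event that some path $W_s$ stays in $H_a$ and ends in $O$. The set of such $s$ is open in $[0,\infty)$, so for $a'\ge a$ the time change \eqref{eta} for $H_{a'}$ skips none of them. Hence $E(O,a)\in\cE_{a'}$ for all $a'\ge a$. It follows that any finite intersection of the events
\begin{equation}\label{gen}
E(O,a)\cap\{M>a\},\qquad O\text{ open},\ a\ge1,
\end{equation}
has the form appearing in \eqref{indep}, with $a$ the largest level involved. By the $\pi$--$\lambda$ theorem, $\{\cR\in\Gamma\}$ is independent under $Q$ of the $\sigma$-field $\mathcal G$ generated by the events \eqref{gen} and the null sets.

It remains to show that $\cR$ is $\mathcal G$-measurable, for then $\{\cR\in\Gamma\}$ is independent of itself. If $s\ne s_*$, the path $W_s$ does not touch $\{x_1=M\}$. For its endpoint this is (P4). If it touched at a time $0<t<\zeta_s$, then by \eqref{snake} we would have $\hat W_u=W_s(t)$ both at the last $u<s$ and at the first $u>s$ with $\zeta_u=t$, again contradicting (P4). Now if $\cR$ meets $O$, then by continuity $\hat W_s\in O$ for some $s\ne s_*$, and $W_s$ stays in $H_a$ for some rational $a\in[1,M)$. Thus, $Q$-a.s.,
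\[\{\cR\cap O\ne\emptyset\}=\bigcup_{a\in\mathbb Q,\ a\ge1}E(O,a)\cap\{M>a\},\]
as required.
\end{proof}

\begin{lemma}\label{thetapos}
$\theta>0$.
\end{lemma}
\begin{proof}
By Proposition~\ref{positive} there is an $\ell>1$ such that
\[S=\{1<M\le\ell,\ \dim(\partial\cR\cap\{x_1>1\})\ge d_f\}\]
has $\kappa:=\N_0(S)>0$. For $a,h>0$, let $S_{a,h}$ be the event that exactly one excursion outside $H_a$ enters $\{x_1>a+h\}$, and that this excursion, translated to start at $0$ and dilated by $1/h$, belongs to $S$. By \eqref{union},
\begin{equation}\label{Sincl}
S_{a,h}\subset\{a<M\le a+\ell h,\ \cR\in\Gamma_{\ell h}\}.
\end{equation}
By (P5), (P4) and scaling,
\[\N_0(S_{a,h})=\kappa h^{-2}\,\N_0\bigl(Y_ae^{-6Y_a/h^2}\bigr)\quad\text{and}\quad\N_0\bigl(1-e^{-6Y_a/h^2}\bigr)=\N_0(M>a+h)=\frac6{(a+h)^2}.\]
Since $\N_0(Y_a>0)<\infty$, bounded convergence lets us differentiate the second identity in $h$. This gives $\N_0(Y_ae^{-6Y_a/h^2})=h^3(a+h)^{-3}$, and so $\N_0(S_{a,h})=\kappa h(a+h)^{-3}$.

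By \eqref{Sincl}, the events $S_{a,h}$ with $a=1+j\ell h$, $j=0,1,\dots$, are disjoint, and
\[\N_0(M>1,\ \cR\in\Gamma_{\ell h})\ge\sum_{j\ge0}\frac{\kappa h}{(1+h+j\ell h)^3}\ge\frac\kappa\ell\int_{1+h}^\infty\frac{dt}{t^3}.\]
Let $h\downarrow0$ to conclude that $6\theta\ge\kappa/(2\ell)$.
\end{proof}

\section{Proofs of the Main Results}\label{rest}

\begin{proof}[Proof of Theorem~\ref{canon}]
Combine Theorems~\ref{ub} and~\ref{lb} with the inclusion $\partial\cR\setminus\{0\}\subset F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Use the clusters of (P1). Almost surely each of them satisfies the conclusions of Theorems~\ref{ub} and~\ref{lb}, translated to its starting point. By \eqref{far}, their ranges form a locally finite family in $\Supp(X_0)^c$. On that set we therefore have $L=\sum_jL(W^{(j)})$ and $\cR=\bigcup_j\cR(W^{(j)})$.

(a) The boundary of a locally finite union lies in the union of the boundaries. Hence $F\setminus\Supp(X_0)\subset\bigcup_jF(W^{(j)})$, and the bound follows from Theorem~\ref{ub}.

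(b) The complement of $\conv(X_0)$ is a union of open half-spaces at positive distance from $\Supp(X_0)$, and by separability countably many of them suffice. In view of (a), it is enough to show for one such half-space $H$ that a.s.\ $\dim(\partial\cR\cap H)\ge d_f$ on $\{\cR\cap H\ne\emptyset\}$. We may take $H=\{x_1>0\}$. The mean number of clusters with $M(W^{(j)})>m$ is $\int6(m-z_1)^{-2}X_0(dz)$, which is finite and continuous in $m\ge0$. So finitely many clusters enter $H$, and their maxima are distinct. If $\cR$ meets $H$ and $W^{(j)}$ is the highest cluster, then $\cR$ and $\cR(W^{(j)})$ coincide on $\{x_1>a\}$ for some $0\le a<M(W^{(j)})$. Theorem~\ref{lb} for this cluster gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under $\Pe_{\delta_0}$ the measure $I$ is non-zero and has a density, so $\cR\not\subset\{0\}$ a.s. Apply Theorem~\ref{general}(b).
\end{proof}

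\section{Proof of Proposition~\ref{two}}\label{twoproof}

Put $\delta=|y_1-y_2|$. If $\delta\le4r$, then $r^\beta\le4^\beta r^{2\beta}\delta^{-\beta}$ and Corollary~\ref{one} suffices. So assume $\delta>4r$, and set
\[\rho_i=|z-y_i|,\qquad D=\{z:\rho_1>2r,\ \rho_2>2r\},\qquad K=\{y_1,y_2\},\qquad B_i=\overline B(y_i,r).\]
On $\overline D$ define $u=u_K$ and
\[h_i(z)=\N_z(\cR\cap K=\emptyset,\ \cR\cap B_i\ne\emptyset),\qquad w(z)=\N_z\bigl(A_r(y_1)\cap A_r(y_2)\bigr).\]
Inclusions of events, (P3) and Corollary~\ref{one} give, for $i=1,2$,
\begin{equation}\label{incl}
u\ge\lambda_d\rho_i^{-2},\qquad0\le w\le h_i\le\N_z(A_r(y_i))\le C_{\ref{one}}\,r^\beta\rho_i^{-p}.
\end{equation}
By inclusion--exclusion, $u_{K\cup B_i}=u+h_i$ and $u_{B_1\cup B_2}=u+h_1+h_2-w$. By (P3), these functions and $u$ solve $\Delta v=v^2$ in a neighbourhood of $\overline D$. Therefore
\begin{align}
\nonumber\Delta w&=(u+h_1)^2+(u+h_2)^2-u^2-(u+h_1+h_2-w)^2\\
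\nonumber&=2uw-2h_1h_2+w(2h_1+2h_2-w)\\
\label{wineq}&\ge2uw-2C_{\ref{one}}^2\,r^{2\beta}(\rho_1\rho_2)^{-p}.
\end{align}

We compare $w$ with a multiple of
\[\Phi(z)=\sum_{i=1}^2\rho_i^{-p}g(\rho_i),\qquad\text{where }g(\rho)=2\delta^{-\beta}-(\rho+\delta)^{-\beta}.\]
Note that $\delta^{-\beta}\le g\le2\delta^{-\beta}$, $g''\le0$ and $g'(\rho)/\rho\ge\beta(\rho+\delta)^{-p}$. By \eqref{lin},
\[\Bigl(\Delta-\frac{2\lambda_d}{\rho_i^2}\Bigr)\bigl(\rho_i^{-p}g(\rho_i)\bigr)=\rho_i^{-p}\Bigl(g''(\rho_i)-(2p+1-d)\frac{g'(\rho_i)}{\rho_i}\Bigr)\le-\beta\rho_i^{-p}(\rho_i+\delta)^{-p}.\]
If $\rho_1\le\rho_2$, then $\rho_1+\delta\le3\rho_2$ by the triangle inequality, and likewise with the indices exchanged. Summing over $i$ and using the lower bound on $u$ in \eqref{incl}, we get
\begin{equation}\label{Phiineq}
\Delta\Phi\le2u\Phi-3^{-p}\beta(\rho_1\rho_2)^{-p}\quad\text{in }D.
\end{equation}

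Consider a point of $\partial D$, say with $\rho_1=2r$. There $\rho_2\ge\delta/2$, so
\[w\le2^pC_{\ref{one}}\,r^\beta\delta^{-p}\qquad\text{and}\qquad r^{2\beta}\Phi\ge r^{2\beta}(2r)^{-p}\delta^{-\beta}=2^{-p}(\delta/r)^2r^\beta\delta^{-p}\ge2^{-p}r^\beta\delta^{-p}.\]
Let $C_1=\max\{4^pC_{\ref{one}},\,2\cdot3^pC_{\ref{one}}^2/\beta\}$ and $\tilde w=w-C_1r^{2\beta}\Phi$. Then $\tilde w\le0$ on $\partial D$, $\tilde w\to0$ at infinity, and $\Delta\tilde w\ge2u\tilde w$ in $D$ by \eqref{wineq} and \eqref{Phiineq}. Lemma~\ref{maxp} gives
\[w\le C_1r^{2\beta}\Phi\le2C_1r^{2\beta}\delta^{-\beta}\bigl(\rho_1^{-p}+\rho_2^{-p}\bigr)\quad\text{on }\overline D.\]
Evaluating at $z=0\in\overline D$ proves the proposition.\qed

\end{document}
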